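\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{assumption}[equation]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ccal}{\mathcal{C}}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[On the $L^p$ Willmore Problem]{On the $L^p$ Willmore Problem: Minimizers\\ of Every Large Genus for All $p>2$}
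\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for genus one and for every sufficiently large genus, and for every $p\in(2,\infty]$, some embedded surface minimizes $\|H\|_{L^p}$ among the closed surfaces in $\R^3$ of that genus and of fixed area. The main step is to find surfaces of these genera whose mean curvature is nowhere larger in absolute value than that of the unit sphere, and whose area is less than $8\pi$. In large genus they come from two orthogonal spheres, desingularized by a Scherk tower which is corrected by a solution of an inhomogeneous Jacobi equation.
\end{abstract}

\section{Introduction}

The existence theory for the Willmore energy \cite{LiYau, Kusner, Simon, Bauer} has been carried over in part to higher powers of the mean curvature \cite{KLL, Mondino, GM}, but the counterpart of its first question has remained open:
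\begin{center}
\emph{Given $p>2$, does the $L^p$ norm of the mean curvature attain its infimum\\ on the closed surfaces in $\R^3$ of fixed area and fixed positive genus?}
\end{center}

\noindent
For a closed immersed surface $S$ with area $|S|$ and mean curvature $H=\kappa_1+\kappa_2$, the scale-invariant forms of these norms are
\begin{align}
\label{EW}
\Wcal_p(S):=\frac14|S|^{1-2/p}\,\|H\|_{L^p(S)}^2,
\qquad
\Wcal_\infty(S):=\frac14|S|\,\|H\|^2_{L^\infty(S)}.
\end{align}
Thus $\Wcal_2$ is the Willmore energy, and minimizing $\Wcal_\infty$ means finding the surface of least area with $|H|\le 2$. Write $\beta_{g,p}$ for the infimum of $\Wcal_p$ over immersed orientable surfaces of genus $g$, in the Sobolev class specified in Section \ref{Snotation}. We answer the question for all exponents at once, in all but finitely many genera:

\begin{theorem}
\label{TMain}
There is an integer $g_0$ with the following property. If $g=1$ or $g\ge g_0$, and $p\in(2,\infty]$, then $\beta_{g,p}<8\pi$, the infimum $\beta_{g,p}$ is attained, and every minimizer is embedded. Moreover,
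\[
\liminf_{g\to\infty}\ g\,(8\pi-\beta_{g,\infty})\ \ge\ 2\pi\log 2 .
\]
\end{theorem}

\begin{corollary}
\label{CMain}
The following hold in $\R^3$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item For every $g$ and every $p\in(2,\infty]$, an embedded surface minimizes $\Wcal_p$ among the surfaces of genus at least $g$.
\item There is $p_0>2$, independent of $g$, such that $\beta_{g,p}$ is attained for all $g\geq 0$ and all $p\in(2,p_0]$.
\item If $g=1$ or $g\ge g_0$, and $p\in(2,\infty)$, then a smooth embedded surface minimizes the Kuwert--Lamm--Li functional $\Fcal_p(S):=\int_S(1+H^2)^{p/2}\,d\sigma$ in genus $g$.
\end{enumerate}
\end{corollary}

\noindent
The closest earlier work is that of Kuwert--Lamm--Li \cite{KLL}, who proved compactness for sequences with $\Fcal_p$ bounded and $\Wcal_2$ below $8\pi$. Since $\beta_{g,2}<8\pi$ \cite{Kusner}, their theorem gives minimizers for $p$ in a small interval $(2,p_0(g))$. As far as we know, this was the only range available for positive genus in $\R^3$. Mondino \cite{Mondino} minimized $\int|H|^p$ among varifolds in Riemannian manifolds, without prescribing the topology, and Gallagher--Moser \cite{GM} treated a weighted version of the case $p=\infty$ for spheres.

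What is new here is the inequality $\beta_{g,\infty}<8\pi$. There is little room for it in large genus, because $\beta_{g,\infty}\ge\beta_{g,2}$ and $\beta_{g,2}\to8\pi$ \cite{KLS}. We have not computed $g_0$, and the question remains open when $2\le g<g_0$ and $p>p_0$.

\subsection*{Outline of the method}
\phantom{ab}
\nopagebreak

Two spheres of equal radius which meet orthogonally have $\Wcal_\infty=8\pi$. Following Kapouleas \cite{Kap}, one can replace a neighborhood of their common circle by $m$ periods of a bent Scherk tower. This produces a surface of genus $m-1$ and saves area of order $1/m$. On the bent tower, however, $|H|$ reaches about $\sqrt2$ times its value on the spheres, so $\Wcal_\infty$ is close to $16\pi$.

We therefore deform the tower so that, to leading order, $|H|$ stays just below its value on the spheres, with $H$ changing sign quickly across one closed curve in each period. This amounts to solving an inhomogeneous Jacobi equation on Scherk's surface. A translation obstructs bounded solutions, and overcoming it by tilting the wings would in general cost as much as the tower saves. The obstruction turns out to be the difference of two explicit integrals, and these are equal (Lemma \ref{Lint}). So an arbitrarily small tilt suffices. As with the glued comparison surfaces of Kusner--McGrath \cite{KM}, only an energy inequality is required, and no nonlinear equation has to be solved.

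\subsection*{Outline of the paper}
\phantom{ab}
\nopagebreak

Section \ref{Snotation} fixes conventions and states the results we quote. Section \ref{Storus} gives an explicit comparison torus. In Section \ref{SScherk} we compute some integrals on Scherk's surface and solve the Jacobi equation, and in Section \ref{Sbend} we define the surfaces $\Sigma_{m,\eta}$ and estimate their mean curvature and area. Theorem \ref{TMain} and Corollary \ref{CMain} are proved in Section \ref{Sproof}.

\section{Notation and conventions}
\label{Snotation}

Closed surfaces are connected and orientable. For $p\in(2,\infty)$, the competitors for $\Wcal_p$ and $\Fcal_p$ are the immersions of class $W^{2,p}$, which are in particular $C^1$. For $p=\infty$ they are the $W^{2,4}$ immersions with $H\in L^\infty$. By elliptic regularity these are locally graphs of class $W^{2,q}$ for all $q<\infty$, so the choice of the exponent $4$ is immaterial. For $p\le2$ we consider smooth immersions. By H\"older's inequality, $\Wcal_p(S)$ is nondecreasing in $p$.

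The mean curvature with respect to a unit normal $\nu$ is $H=\operatorname{div}\nu$. If a minimal surface with second fundamental form $A$ is deformed with normal velocity $v$, then the first variation of $H$ is $-\Lcal v$, where $\Lcal:=\Delta+|A|^2$.

\begin{notation}
We fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$.
\end{notation}

\subsection*{Quoted results}
\phantom{ab}
\nopagebreak

\begin{theorem}[Kuwert--Lamm--Li \cite{KLL}]
\label{TKLL}
Let $q\in(2,\infty)$ and let $\Sigma$ be a closed surface.
\begin{enumerate}[label=\emph{(\roman*)}]
\item Suppose $F_j:\Sigma\to\R^3$ are $W^{2,q}$ immersions with $0\in F_j(\Sigma)$, with $\Fcal_q(F_j)$ bounded, and with $\limsup\Wcal_2(F_j)<8\pi$. After reparametrization, a subsequence converges weakly in $W^{2,q}$, and hence in $C^1$, to an immersion of $\Sigma$.
\item Every $W^{2,q}$ immersion which is critical for $\Fcal_q$ is smooth in local graph coordinates.
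\end{enumerate}
\end{theorem}

We also use three facts about the Willmore energy.
\begin{enumerate}[label=(W\arabic*)]
\item A $W^{2,q}$ immersion, $q>2$, with $\Wcal_2<8\pi$ is an embedding \cite{LiYau, Simon}.
\item In every genus there is a smooth surface with $\Wcal_2<8\pi$ \cite{Kusner}.
\item $\beta_{g,2}\to8\pi$ as $g\to\infty$ \cite{KLS}.
\end{enumerate}

\section{A comparison torus}
\label{Storus}

In genus one it is enough to close up one period of a Delaunay nodoid with a cylinder.

\begin{lemma}
\label{Ltorus}
There is a $C^{1,1}$ torus of revolution $T$ with $|H|=2$ almost everywhere and $\Wcal_\infty(T)=|T|<8\pi$.
\end{lemma}

\begin{proof}
For $\theta\in[-\pi,\pi]$ put
\[
D:=\sqrt{3+\cos^2\theta},\qquad r:=\frac{D+\cos\theta}{2},\qquad \varrho:=\frac rD,\qquad \zeta:=\int_0^\theta\varrho(t)\cos t\,dt .
\]
Then $(r',\zeta')=\varrho\,(-\sin\theta,\cos\theta)$. So the curve $(r,\zeta)$ has unit normal $(\cos\theta,\sin\theta)$ and curvature $1/\varrho$, and revolving it about the $\zeta$-axis gives a surface with $H=(D+\cos\theta)/r=2$. The curve has vertical tangents at its endpoints $(\frac12,\pm\ell)$, where
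\[
\ell=\zeta(\pi)=\frac12\int_0^\pi\frac{\cos^2\theta}{D}\,d\theta>0 .
\]
The segment between these endpoints completes it to a closed convex $C^{1,1}$ curve, and generates a cylinder with $H=-2$. The resulting torus satisfies
\begin{align*}
|T|=4\pi\Big(\int_0^\pi r\varrho\,d\theta+\frac\ell2\Big)
=\pi\int_0^\pi\Big(D+\frac{2\cos^2\theta}{D}\Big)d\theta
\le\pi^2\Big(\sqrt{\tfrac72}+\tfrac1{\sqrt3}\Big),
\end{align*}
by the Cauchy--Schwarz inequality and $D\ge\sqrt3$. The last factor is less than $\frac52$, and $\frac52\pi<8$.
\end{proof}

\section{Scherk's surface and its Jacobi operator}
\label{SScherk}

One period of Scherk's singly periodic minimal surface is
\[
\Scal:=\{\sinh x\sinh y=\sin z\}\subset\R^2\times(\R/2\pi\Z).
\]
On $\Scal$ the gradient of the defining function has length $\cosh x\cosh y$, so a unit normal is
\begin{align}
\label{EN}
N=(N_1,N_2,N_3)=\Big(\tanh y,\ \tanh x,\ -\frac{\cos z}{\cosh x\cosh y}\Big).
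\end{align}
One can solve \eqref{EN} for $x$, $y$, $\cos z$ and $\sin z$. Hence $N$ is a diffeomorphism from $\Scal$ onto $\Sph^2\setminus\{\pm e_1,\pm e_2\}$, and it is conformal because $\Scal$ is minimal. Comparing $dN_1\wedge dN_2$ with $dx\wedge dy$ shows that its conformal factor is
\begin{align}
\label{EA}
\tfrac12|A|^2=\sech^2x\,\sech^2y=(1-N_1^2)(1-N_2^2).
\end{align}
As in \cite{MontielRos}, we use $N$ to write $\Lcal=\frac12|A|^2(\Delta_{\Sph^2}+2)$.

\begin{notation}
Let $s:=\max(|x|,|y|)$ and $\Scal_R:=\Scal\cap\{s\le R\}$. The four components of $\Scal\cap\{s\ge1\}$ are the \emph{ends} of $\Scal$. We write $O_\infty(e^{-\mu s})$ for a function on an end which is $O(e^{-\mu s})$ together with each of its derivatives. Finally, we set
\[
f:=N_1+N_2=\frac{\sinh(x+y)}{\cosh x\cosh y}.
\]
\end{notation}

The end $\{x\ge1\}$ is the graph
\begin{align}
\label{Ephi}
y=\varphi(x,z):=\arcsinh\Big(\frac{\sin z}{\sinh x}\Big)=O_\infty(e^{-s}),
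\end{align}
and the other ends are congruent to it. On each end, $N$ tends to a vector $N_\infty\in\{\pm e_1,\pm e_2\}$, with $N\cdot N_\infty=\tanh s$. There $|N-N_\infty|$ and $|A|$ are both comparable to $e^{-s}$, and $f=\sgn(x+y)+O_\infty(e^{-s})$.

\begin{lemma}
\label{Lint}
The following hold.
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\int_\Scal N_3^2\,d\sigma=4\pi\log2$.
\item $|\Scal_R|=8\pi R-4\pi\log2+o(1)$ as $R\to\infty$.
\item $\int_\Scal(f^2-|f|)\,d\sigma=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Transfer the integral in (i) to $\Sph^2$ using \eqref{EA}, and project each hemisphere to the unit disk. It becomes
\[
2\iint_{a^2+b^2<1}\frac{\sqrt{1-a^2-b^2}}{(1-a^2)(1-b^2)}\,db\,da
=2\int_{-1}^1\frac{\pi(1-|a|)}{1-a^2}\,da=4\pi\log2 .
\]

The vector field $(x,y,0)$ has tangential divergence $1+N_3^2$. By \eqref{Ephi}, its conormal flux through each of the four curves of $\partial\Scal_R$ is $2\pi R+o(1)$. Since $\Scal$ is minimal, (ii) follows from the divergence theorem and (i).

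For (iii), write $f^2=1-N_3^2+2N_1N_2$. The symmetry $(x,y,z)\mapsto(-x,y,-z)$ of $\Scal_R$ reverses the sign of $N_1N_2$. Hence (i) and (ii) give
\begin{align}
\label{Ef2}
\int_{\Scal_R}f^2\,d\sigma=8\pi R-8\pi\log2+o(1).
\end{align}
Next let $t:=y-x$, so that $|f|\,d\sigma=|dt\wedge dz|$. The equation of $\Scal$ can be written as $\cosh(x+y)=\cosh t+2\sin z$. Thus the map $(t,z)$ is two-to-one over the complement of
\[
\Omega:=\{(t,z)\in\R\times(\R/2\pi\Z):\ \cosh t+2\sin z\le1\}
\]
and omits the interior of $\Omega$. Because $|t|=s+O(e^{-s})$ on the ends,
\begin{align}
\label{Ef1}
\int_{\Scal_R}|f|\,d\sigma=8\pi R-2|\Omega|+o(1).
\end{align}
With $z=2\psi-\frac\pi2$ and $|\psi|\le\frac\pi2$, the set $\Omega$ is given by $\cosh\frac t2\le\sqrt2\cos\psi$. Therefore
\[
|\Omega|=16J,\qquad J:=\int_0^{\pi/4}\arccosh(\sqrt2\cos\psi)\,d\psi .
\]

To find $J$, recall from Jensen's formula that for real $c$, the mean of $\log|2c-2\cos\alpha|$ over $\alpha\in[0,\pi]$ is $\arccosh|c|$ if $|c|\ge1$, and $0$ otherwise. Now take the mean of $\log|2\sqrt2\cos\psi-2\cos\alpha|$ over $[0,\pi]^2$. Integrating first in $\alpha$ gives $2J/\pi$, and integrating first in $\psi$ gives $\log\sqrt2$. So $J=\frac\pi4\log2$ and $|\Omega|=4\pi\log2$. Subtracting \eqref{Ef1} from \eqref{Ef2} proves (iii).
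\end{proof}

\begin{lemma}
\label{Lv}
For every $\eta>0$ there are numbers $k\ge1$ and $a\in[-\eta,\eta]$, and a function $w\in C^\infty(\Scal)$, with the following properties.
\begin{enumerate}[label=\emph{(\roman*)}]
\item On each end, $w$ is a constant plus $O_\infty(e^{-s/2})$.
\item The functions $v:=a(x+y)+w$ and $h:=\tanh(k(x+y))$ satisfy
\[
\Lcal v=\sqrt2\,(f-h).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|f-h|\le Ce^{-s}$ with $C$ independent of $k\ge1$. Also $hf\to|f|$ pointwise as $k\to\infty$, since $f$ has the sign of $x+y$. By dominated convergence and Lemma \ref{Lint}(iii),
\[
\int_\Scal(f-h)f\,d\sigma\longrightarrow0\qquad\text{as }k\to\infty .
\]
Coordinate functions are harmonic on $\Scal$, so $\Lcal(x+y)=|A|^2(x+y)$. The integral of this function against $f$ is positive and finite. We can therefore fix $k$ large, and then $a\in[-\eta,\eta]$, so that
\[
E:=\sqrt2\,(f-h)-a\,\Lcal(x+y)=O_\infty(e^{-s})
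\]
satisfies $\int_\Scal Ef\,d\sigma=0$.

The function $E$ is invariant under the symmetries $(x,y,z)\mapsto(y,x,z)$ and $(x,y,z)\mapsto(x,y,\pi-z)$. The first reverses the sign of $N_1-N_2$, and the second that of $N_3$. Hence $\int_\Scal EN_i\,d\sigma=0$ for $i=1,2,3$.

Regard $\widetilde E:=2E/|A|^2$ as a function on $\Sph^2$. Near each puncture it is $O(e^s)=O(|N-N_\infty|^{-1})$, so $\widetilde E\in L^{3/2}(\Sph^2)$. By the previous paragraph it is orthogonal to the coordinate functions, which span the kernel of $\Delta_{\Sph^2}+2$. So the equation $(\Delta_{\Sph^2}+2)w=\widetilde E$ has a solution
\[
w\in W^{2,3/2}(\Sph^2)\subset C^{0,2/3}(\Sph^2).
\]
On $\Scal$ this function is smooth and satisfies $\Lcal w=E$, which is (ii).

On a given end let $b:=w(N_\infty)$. H\"older continuity gives $w-b=O(e^{-2s/3})$, and $\Lcal(w-b)=E-b|A|^2=O_\infty(e^{-s})$. Interior Schauder estimates on unit balls now give (i).
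\end{proof}

\section{Bent towers and their energy}
\label{Sbend}

We bend $\Scal$ using toroidal coordinates. Let $(X,Y,Z)$ be the coordinates on
\[
\Ccal:=\{X^2+Y^2<4\}\times(\R/2\pi\Z),
\]
write $P:=(X,Y)$, and set
\[
\omega:=\tfrac12e^{-i\pi/4}(X+iY),\qquad r+i\zeta:=\frac{1+\omega}{1-\omega},\qquad \Psi:=(r\cos Z,\,r\sin Z,\,\zeta).
\]
Then $\Psi$ is a diffeomorphism from $\Ccal$ onto the complement of the vertical axis in $\R^3$. It pulls the Euclidean metric back to
\begin{align}
\label{Emetric}
\gamma=\lambda^2\big(dX^2+dY^2+(1-|\omega|^2)^2dZ^2\big),\qquad\lambda:=|1-\omega|^{-2}.
\end{align}
The diameters $\{Y=0\}$ and $\{X=0\}$ correspond to the semicircles of radius $\sqrt2$ about $\mp i$ in the half-plane $\{r>0\}$. So $\Psi(\{XY=0\})$ is the union of two spheres of radius $\sqrt2$, minus their four poles. These spheres have $|H|=\sqrt2$ and total area $16\pi$.

\begin{assumption}
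We fix $\eta\in(0,1)$, together with $a$, $v$ and $h$ from Lemma \ref{Lv}, and we take the integer $m$ large in terms of $\eta$. Below, $C$ denotes absolute constants, and $K$ denotes constants which may depend on $\eta$ but not on $m$.
\end{assumption}

Define a smooth vector field $n$ along $\Scal$ by $n:=N$ on $\Scal_2$, and by
\[
n:=\chi(s/4)N+(1-\chi(s/4))N_\infty
\]
on the ends. Then $n\cdot N>0$, and the vector field $V:=v\,n/(n\cdot N)$ has normal component $v$. Consider the map
\begin{align}
\label{Emap}
q\longmapsto\frac1m\Big(q+\frac1mV(q)\Big),
\end{align}
defined on $m$ periods of Scherk's surface, that is, for $z\in\R/2\pi m\Z$. On $\{x\ge4\}$ we have $V=u\,e_2$, where by Lemma \ref{Lv}(i)
\begin{align}
\label{Eu}
u=v\coth x=ax+b+O_\infty(e^{-x/2})
\end{align}
for some constant $b$. So \eqref{Emap} carries this region to the graph
\begin{align}
\label{EU}
Y=U(X,Z):=\frac1m\varphi(mX,mZ)+\frac1{m^2}u(mX,mZ),\qquad X\ge\frac4m .
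\end{align}

\begin{definition}
\label{DSigma}
Let $\widehat\Sigma\subset\Ccal$ be the union of the image of $\{s\le4\}$ under \eqref{Emap}, the graph $Y=\chi(X)U(X,Z)$ over $\{4/m\le X<2\}$, and the three graphs obtained in the same way from the other ends. Define $\Sigma_{m,\eta}\subset\R^3$ to be the closure of $\Psi(\widehat\Sigma)$.
\end{definition}

Near the four added points, $\Sigma_{m,\eta}$ coincides with the two spheres. For large $m$ it is therefore a smooth closed immersed surface, connected and orientable. It is obtained by filling in the four ends of an $m$-fold cover of a four-punctured sphere. So its Euler characteristic is $4-2m$, and its genus is $m-1$.

We make the estimates on the end $\{x\ge4\}$ only, since the other three are treated identically. With $x=mX$ and $4/m\le X\le1$, equations \eqref{Ephi}, \eqref{Eu} and \eqref{EU} give
\begin{equation}
\label{EUest}
\begin{gathered}
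|U|\le\frac\eta m+\frac K{m^2}+\frac Kme^{-x/2},\\
|DU|\le\frac\eta m+Ke^{-x/2},\qquad |D^2U|\le Kme^{-x/2}.
\end{gathered}
\end{equation}

\begin{lemma}
\label{LH}
For all large $m$, we have $|H|\le\sqrt2+C\eta/m$ on $\Sigma_{m,\eta}$.
\end{lemma}

\begin{proof}
Where $X\ge1$ we have $|H|=\sqrt2$. Where $\frac12\le X\le1$, the $C^2$ norm of $\chi U$ is at most $C\eta/m$ for large $m$, by \eqref{EUest}, and the claim follows there too.

What remains is the image of $\{s\le m/2\}$ under \eqref{Emap}. We show that on this region
\begin{align}
\label{EHh}
\big|H-\sqrt2\,h\big|\le\frac{C\eta}m+\frac Km(1+s)^2e^{-s/2}+\frac K{m^2}.
\end{align}
Let $\nu$, $B$ and $H_0$ be the unit normal, second fundamental form and mean curvature of $\widehat\Sigma$ in the flat metric $dX^2+dY^2+dZ^2$, with $\nu$ close to $N$. By \eqref{EHgamma} and \eqref{EG0} in Appendix \ref{SH},
\begin{equation}
\label{Esplit}
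\begin{aligned}
H={}&\lambda^{-1}H_0+\sqrt2\,(\nu_1+\nu_2)\\
&+\big(G(P,\nu)-G(0,\nu)\big)+O(|P|^2|B|),
\end{aligned}
\end{equation}
where $G$ is a fixed smooth function. We compare this with the identity $\sqrt2\,h=-\Lcal v+\sqrt2\,f$ of Lemma \ref{Lv}(ii).

On $\{s\le4\}$, compactness gives
\[
|H_0+\Lcal v|+|\nu-N|+|P|\le K/m,\qquad |B|\le Km .
\]
Since $\lambda=1+O(|P|)$, this proves \eqref{EHh} there.

Now let $4\le x\le m/2$, so that $s=x$ and $|P|\le Kx/m$. Let $\mathcal M$ be the mean curvature operator for Euclidean graphs. Then $H_0=m\,\mathcal M(\varphi+u/m)$, while $\mathcal M(\varphi)=0$ and $\frac{d}{dt}\big|_{t=0}\mathcal M(\varphi+tu)=-\Lcal v$. The operator $\mathcal M$ is linear in the Hessian, with coefficients depending only on the gradient. So for $0\le t\le1/m$,
\[
\Big|\frac{d^2}{dt^2}\mathcal M(\varphi+tu)\Big|\le C\big(|Du||D^2u|+|Du|^2|D^2(\varphi+tu)|\big)\le Ke^{-x/2}.
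\]
Thus $|H_0+\Lcal v|\le Ke^{-x/2}/m$. Because $|\Lcal v|\le Ke^{-x}$, it follows that
\[
|\lambda^{-1}H_0+\Lcal v|\le\frac Km\,xe^{-x/2}.
\]
For the other three terms of \eqref{Esplit} we use \eqref{Eu}, \eqref{EUest} and \eqref{EGdiff}:
\begin{align*}
|\nu_1+\nu_2-f|&\le\frac Cm|Du|\le\frac{C\eta}m+\frac Kme^{-x/2},\\
|G(P,\nu)-G(0,\nu)|&\le C\big(|U|+X|DU|\big)\le\frac{C\eta}m+\frac Km\,xe^{-x/2}+\frac K{m^2},\\
|P|^2|B|&\le\frac Km\,x^2e^{-x/2}.
\end{align*}
This completes the proof of \eqref{EHh}.

Choose $s_0$, independent of $m$, such that $K(1+s)^2e^{-s/2}\le\eta$ for $s\ge s_0$. Since $|h|<1$, the lemma follows from \eqref{EHh} where $s\ge s_0$. On the compact set $\Scal_{s_0}$ the maximum of $|h|$ is strictly less than $1$, so there \eqref{EHh} gives $|H|<\sqrt2$ for large $m$.
\end{proof}

\begin{lemma}
\label{Larea}
For all large $m$,
\[
|\Sigma_{m,\eta}|\le16\pi-\frac{4\pi\log2-C\eta}{m}.
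\]
\end{lemma}

\begin{proof}
Put $R:=m^{1/4}$. The derivative of $V$ is bounded by $K$. On the image of $\{s\le R\}$, the metric \eqref{Emetric} differs from the flat one by at most $KR/m$. This image consists of $m$ copies of $\Scal_R$, scaled by $1/m$ and slightly deformed. By Lemma \ref{Lint}(ii), its area is at most
\[
\frac{|\Scal_R|}m\Big(1+\frac{KR}m\Big)=\frac{8\pi R-4\pi\log2}m+o\Big(\frac1m\Big).
\]
It replaces the part $\{XY=0,\ \max(|X|,|Y|)\le R/m\}$ of the two spheres, whose area is $8\pi R/m+o(1/m)$.

Over $R/m\le X\le1$, the area element of the graph of $\chi U$ differs from that of $\{Y=0\}$ by at most
\[
C\big(|U|+|DU|\big)\,dX\,dZ\le\Big(\frac{C\eta}m+\frac K{m^2}+Ke^{-R/2}\Big)dX\,dZ,
\]
by \eqref{EUest}. For $X\ge1$ the two surfaces agree. Adding these contributions over the four ends gives the lemma.
\end{proof}

\section{Proof of the Main Theorem}
\label{Sproof}

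\begin{lemma}
\label{Lexist}
Let $g\ge0$ and $p\in(2,\infty]$. If $\beta_{g,p}<8\pi$, then $\beta_{g,p}$ is attained, and every minimizer is embedded.
\end{lemma}

\begin{proof}
Let $q:=p$ if $p<\infty$, and $q:=4$ otherwise. Take a minimizing sequence $F_j$, scaled to have area $1$ and translated to pass through the origin. Then $\Fcal_q(F_j)$ is bounded, and $\limsup\Wcal_2(F_j)\le\beta_{g,p}<8\pi$. By Theorem \ref{TKLL}(i), we may assume that $F_j$ converges weakly in $W^{2,q}$, and in $C^1$, to an immersion $F$ of the same surface.

The metrics, normals and area forms converge uniformly. So $F$ has area $1$, and the mean curvatures converge weakly in $L^q$. Hence $\Wcal_p(F)\le\liminf\Wcal_p(F_j)$, also when $p=\infty$, and $F$ is a minimizer. Any minimizer has $\Wcal_2\le\beta_{g,p}<8\pi$, so it is embedded by (W1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMain}]
By Lemmas \ref{LH} and \ref{Larea}, for each $\eta\in(0,1)$ and all large $m$,
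\begin{align*}
\beta_{m-1,\infty}\le\Wcal_\infty(\Sigma_{m,\eta})
&\le\frac14\Big(\sqrt2+\frac{C\eta}m\Big)^2\Big(16\pi-\frac{4\pi\log2-C\eta}m\Big)\\
&\le8\pi-\frac{2\pi\log2-C\eta}m .
\end{align*}
Since $C$ is absolute and $\eta$ is arbitrary, $\liminf g\,(8\pi-\beta_{g,\infty})\ge2\pi\log2$. In particular there is $g_0$ such that $\beta_{g,\infty}<8\pi$ for all $g\ge g_0$. The same inequality holds for $g=1$ by Lemma \ref{Ltorus}. Our comparison surfaces are $C^{1,1}$, so they compete for every $p$, and $\Wcal_p\le\Wcal_\infty$. Thus $\beta_{g,p}<8\pi$ for these $g$ and all $p\in(2,\infty]$, and Lemma \ref{Lexist} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CMain}]
For (i), the number $\inf_{g'\ge g}\beta_{g',p}$ is less than $8\pi$ by Theorem \ref{TMain}. Since $\beta_{g',p}\ge\beta_{g',2}$, (W3) shows that this infimum equals $\beta_{g',p}$ for some $g'\ge g$. Now apply Lemma \ref{Lexist}.

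For (ii), use (W2) to choose, for each $g<g_0$, a smooth surface of genus $g$ with $\Wcal_2<8\pi$. By continuity in $p$, these finitely many surfaces have $\Wcal_{p_0}<8\pi$ for some $p_0>2$. So Lemma \ref{Lexist} covers $g<g_0$, and Theorem \ref{TMain} covers the rest.

For (iii), let $c_p$ be the minimum of $(1+t)^{p/2}/t$ over $t>0$, attained at $t=t_0$. Then $\Fcal_p\ge4c_p\Wcal_2$ on all surfaces. Take a surface $S$ of genus $g$ with $\Wcal_\infty(S)<8\pi$ as constructed above, and scale it so that $\|H\|_{L^\infty}^2=t_0$. Then
\[
\Fcal_p(S)\le c_pt_0|S|=4c_p\Wcal_\infty(S)<32\pi c_p .
\]
So every minimizing sequence for $\Fcal_p$ in genus $g$ has $\limsup\Wcal_2<8\pi$. As in Lemma \ref{Lexist}, after translation and reparametrization a subsequence converges to an immersion. The limit is a minimizer, because the integrand is convex in $H$. It is embedded by (W1) and smooth by Theorem \ref{TKLL}(ii).
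\end{proof}

\begin{remark}
For $1\le p<2$ and $g\ge1$, no smooth embedded surface minimizes $\Wcal_p$. Indeed, inserting $g$ handles of size $\epsilon$ into a round sphere changes the area by $O(\epsilon^2)$ and $\int|H|^p$ by $O(\epsilon^{2-p})$, so $\beta_{g,p}\le4\pi$. On the other hand, Fogagnolo--Mazzieri \cite{FM} (see also Li--Li \cite{LL}) proved that $\Wcal_1\ge4\pi$ for smooth embedded surfaces, with equality only for round spheres. The case $p=2$ is due to Simon \cite{Simon} and Bauer--Kuwert \cite{Bauer}.
\end{remark}

\appendix
\section{Mean curvature in toroidal coordinates}
\label{SH}

Consider a surface in $\Ccal\cap\{|X|,|Y|\le1\}$ whose flat unit normal, second fundamental form and mean curvature are $\nu$, $B$ and $H_0$. Its flat signed distance function has gradient $\nu$ and Hessian $B$ along the surface. So its mean curvature in the metric $\gamma$ of \eqref{Emetric} is
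\[
H=\frac{\gamma^{ij}-\hat\nu^i\hat\nu^j}{\mu}\,\big(B_{ij}-\Gamma_{ij}^l\nu_l\big),
\qquad \mu:=(\gamma^{ij}\nu_i\nu_j)^{1/2},\quad\hat\nu^i:=\frac{\gamma^{ij}\nu_j}{\mu},
\]
where $\Gamma^l_{ij}$ are the Christoffel symbols of $\gamma$. Let $G(P,\nu)$ denote the part of this expression which contains them. It is a smooth function of $P$ and $\nu$. Since $\gamma^{ij}=\lambda^{-2}(\delta^{ij}+O(|P|^2))$, we obtain
\begin{align}
\label{EHgamma}
H=\lambda^{-1}H_0+G(P,\nu)+O(|P|^2|B|).
\end{align}

At $P=0$ the metric $\gamma$ has the same $1$-jet as $\lambda^2\delta$, where $\lambda=1$ and $D\lambda=\xi:=(1,1,0)/\sqrt2$. So $\Gamma_{ij}^l=\delta_{il}\xi_j+\delta_{jl}\xi_i-\delta_{ij}\xi_l$ there, and
\begin{align}
\label{EG0}
G(0,\nu)=2\,\xi\cdot\nu=\sqrt2\,(\nu_1+\nu_2).
\end{align}

Finally, the surface $\{Y=0\}$ has $B=0$, and $\Psi$ maps it into a round sphere. So $G((X,0),e_2)$ does not depend on $X$. Hence the smooth function $G((X,0),\nu)-G(0,\nu)$ vanishes both for $X=0$ and for $\nu=e_2$, and therefore
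\begin{align}
\label{EGdiff}
|G(P,\nu)-G(0,\nu)|\le C\big(|Y|+|X|\,|\nu-e_2|\big).
\end{align}
The same bound holds with $-e_2$ in place of $e_2$. It also holds with $\pm e_1$ in place of $e_2$ after exchanging $X$ and $Y$.

\end{document}
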